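\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{restate}{Theorem}
\newcommand{\bd}[1]{{\boldsymbol #1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Conjecture of Butler and Graham Holds for All Large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Butler and Graham conjectured that one point can be marked on each coordinate line of $[k]^n$, with every point marked $a$ or $b$ times, whenever a count of points and lines permits it. The published proofs cover prime $k$, the case $a=0$, and $n\le 5$. We prove the conjecture for every sufficiently large $k$, whatever its factorization, and for all $a$, $b$ and $n$. More generally, we prove it whenever $ak$ exceeds an absolute constant. Only finitely many triples $(k,a,n-b)$ are left uncovered.

{\bf MSC classes:} 00A08, 05B15, 94B25
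\end{abstract}

\section{Introduction}

A \emph{coordinate line}, or simply a \emph{line}, of $[k]^n$ is a set of $k$ points that agree in all coordinates but one. A \emph{marking} selects one point on every line. We write $[a,b]_k^n$ for a marking in which each point is selected $a$ or $b$ times, and we always assume $k\ge2$ and $0\le a<b\le n$. Counting points and lines gives a necessary condition for $[a,b]_k^n$. Butler and Graham conjectured that there is no other obstruction.

\begin{conjecture}[Butler, Graham~\cite{BG}]\label{conj}
A marking $[a,b]_k^n$ exists if and only if there are nonnegative integers $N_a,N_b$ with $N_a+N_b=k^n$ and $aN_a+bN_b=nk^{n-1}$.
\end{conjecture}

The conjecture was proved for $k=2$ by Buhler, Butler, Graham and Tressler~\cite{BBGT}, and for $n\le5$ by Butler and Graham~\cite{BG}. Ma, Sun and Yu~\cite{MSY} proved it for prime $k$ and for $a=0$, and asked about general $k$. We answer their question for all but finitely many $k$.

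\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ such that Conjecture~\ref{conj} holds whenever $ak\ge C$. In particular, for every $k\ge C$ it holds for all $a$, $b$ and $n$.
\end{theorem}

This follows from an explicit statement.

\begin{theorem}\label{explicit}
Let $\ell$ be the number of distinct odd primes dividing $k$, and put $K=6^{\ell+1}(1+\log_2k)^2$. Conjecture~\ref{conj} holds whenever $ak\ge K^{20}$.
\end{theorem}

We do not prove the whole conjecture. The constant $C$ is very large, and the finitely many triples $(k,a,n-b)$ that we do not cover each allow infinitely many $n$.

The construction of~\cite{MSY} uses a linear characteristic function with the following property: taking one fixed step $s$ in each of the directions in turn produces all values of the function equally often. This needs $s$ to be invertible. For composite $k$ many steps are not, and when $k$ has many prime factors most are not.

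Our proof has two parts. In Section~\ref{sec-schemes} we introduce a weighted relaxation of markings, called a \emph{scheme}. We show that a scheme in few dimensions yields $[a,b]_k^n$, provided each direction uses only steps that become invertible after the alphabet is relabeled. The relabeling may depend on the direction. No relabeling works for the prime $2$ in general, so this prime is handled by Latin squares all of whose row cycles are even. In Section~\ref{sec-large} we show that $k^{o(1)}$ relabelings suffice to cover all steps, and we distribute the steps among the directions. The number of steps is usually not divisible by the number of directions, and we reserve one direction to cancel the resulting fluctuation exactly.

\vskip10pt
\noindent{\bf Related Work}

The problem comes from a hat game of Iwasawa~\cite{Iwasawa}. Each of $n$ players wears a hat in one of $k$ colors and sees only the other hats. All players guess their own colors at the same time. A line is what one player sees, and its marked point is that player's guess. Thus $[a,b]_k^n$ is a strategy that always produces exactly $a$ or exactly $b$ correct guesses. Other variants allow players to pass~\cite{Ebert}, or restrict their view to a graph and ask for a lower bound on the number of correct guesses~\cite{ABST,BHKL}.

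Several of our tools are borrowed. The three groups of coordinates in Proposition~\ref{reduce} and the characteristic function in Lemma~\ref{odd} come from~\cite{MSY}. Replacing each coordinate by a block through a quasigroup, and making a separate choice above each word, is the idea of Phelps's product construction for codes~\cite{Phelps}. Related constructions for perfect colorings of Hamming graphs appear in~\cite{BKMTV}. Coloring a Cayley graph by rounding a character, as in Lemma~\ref{cover}, is a standard device; see for example~\cite{Katznelson}.

\vskip10pt
\noindent{\bf Notations and Preliminaries}

Call the parameters \emph{admissible} if they satisfy the condition of Conjecture~\ref{conj}. Solving the two equations, this means that $ka\le n\le kb$ and $b-a\mid k^{n-1}(n-ka)$. Only sufficiency needs proof, so we fix admissible parameters.

An integer is \emph{smooth} if all its prime factors divide $k$. Put
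\[
d=b-a,\qquad t=n-b,\qquad e=(k-1)a-t=d-(n-ka),
\]
and write $d=rD$ with $\gcd(r,k)=1$ and $D$ smooth. Admissibility gives
\begin{equation}\label{basic}
e\le d\qquad\text{and}\qquad r\mid e .
\end{equation}
We use two published results.

\begin{proposition}[\cite{BG}]\label{shift}
If $[a,b]_k^n$ exists, then so does $[a+1,b+1]_k^{n+k}$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~2]{MSY}}]\label{azero}
Conjecture~\ref{conj} holds when $a=0$.
\end{proposition}

These settle the case $e\le0$, which includes $a=0$. Indeed, $n'=n-ka$ then satisfies $d\le n'\le kd$ and $r\mid n'$. Also $D\mid k^{n'-1}$, because $D\le n'$. So $[0,d]_k^{n'}$ exists, and we apply Proposition~\ref{shift} $a$ times. \emph{From now on $e\ge1$.}

Factor $k=p_1\cdots p_h$ into primes, with repetition, and identify $[k]$ with the group $A=\Z_{p_1}\times\cdots\times\Z_{p_h}$. The entries $s^1,\dots,s^h$ of $s\in A$ are its \emph{components}. For each prime $q\mid k$ we single out one component of order $q$, call it the \emph{$q$-component}, and denote it by $s^{[q]}$.

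For smooth $N=\prod q^{\nu_q}$ let $H_N=\prod\Z_q^{\nu_q}$, a group of order $N$. For $s\in A$ and $g\in H_N$, obtain $s\cdot g$ by multiplying the $q$-part of $g$ by $s^{[q]}$ for each $q$. This product is additive in both arguments. Call $s$ \emph{$N$-regular} if $s^{[q]}\ne0$ for all primes $q\mid N$. In that case $g\mapsto s\cdot g$ permutes $H_N$.

Points of $A^c$ are written in boldface. Two points are \emph{neighbors} if they differ in exactly one coordinate. The point $\bd{x}+s\bd{e}_j$ is $\bd{x}$ with $s$ added to coordinate $j$. For a multiset $T$, the multiplicity of $s$ is $T(s)$, and \emph{members} of $T$ are counted with multiplicity. A \emph{demand} is a multiset of $e$ nonzero elements of $A$, none occurring more than $a$ times. Finally, $\|x\|$ is the distance from $x$ to the nearest integer.

\vskip10pt
Section~\ref{sec-schemes} reduces the problem to short schemes, Section~\ref{sec-large} proves the two theorems, and Section~\ref{sec-conclusion} discusses what remains. The Latin squares are constructed in the Appendix.

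\section{$[a,b]_k^n$ from Short Schemes}\label{sec-schemes}

A map $F:A^c\to A$ is \emph{Latin} if it is a bijection on every line.

\begin{definition}
Let $T$ be a demand. A \emph{$T$-scheme of length $c$} consists of a Latin map $F:A^c\to A$, a function $u:A^c\to\Z_{\ge0}$, and real weights $w(\bd{x},\bd{y})\ge0$ on ordered pairs of neighbors, with two properties.
\begin{enumerate}
\item[(S1)] For every line $L$ and every $\bd{x}\in L$, we have $\sum_{\bd{y}\in L\setminus\{\bd{x}\}}w(\bd{x},\bd{y})=u(\bd{x})$.
\item[(S2)] For every $\bd{y}$ and every nonzero $s\in A$, the sum of $w(\bd{x},\bd{y})$ over the neighbors $\bd{x}$ with $F(\bd{y})-F(\bd{x})=s$ equals $T(s)$.
\end{enumerate}
The \emph{height} of the scheme is $\max u$. If $\bd{x},\bd{y}$ differ in coordinate $i$ and $w(\bd{x},\bd{y})>0$, then $(x_i,y_i)$ is a \emph{move} in direction $i$, and $y_i-x_i$ is a \emph{step} in direction $i$.
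\end{definition}

Each weight occurs in exactly one equation (S1) and exactly one equation (S2), and all right-hand sides are integers. So the equations form a transportation problem. By the integrality of network flows, \emph{the weights can be made integers without creating new moves}.

\begin{proposition}\label{reduce}
If for some demand $T$ there is a $T$-scheme of length $d$ and height at most $1$, then $[a,b]_k^n$ exists.
\end{proposition}

\begin{proof}
Take integer weights. Choose a list $s_1,\dots,s_t$ in which each nonzero $s\in A$ occurs $a-T(s)$ times. Its length is correct because $(k-1)a-e=t$.

Since $n=d+t+a$, we may write points as $(\bd{x},\bd{y},\bd{z})\in A^d\times A^t\times A^a$. The map
\[
\Phi(\bd{x},\bd{y},\bd{z})=F(\bd{x})+\sum_jy_j+\sum_jz_j
\]
is Latin. Mark the lines as follows.
\begin{enumerate}
\item On a line in a $\bd{z}$-direction, mark the point with $\Phi=0$.
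\item On a line in the direction of $y_j$, mark the point with $\Phi=s_j$.
\item On a line in an $\bd{x}$-direction, let $(\bd{x},\bd{y},\bd{z})$ be the point with $\Phi=0$. If $u(\bd{x})=0$, mark it. If $u(\bd{x})=1$, mark the unique point $(\bd{x}',\bd{y},\bd{z})$ of the line with $w(\bd{x},\bd{x}')=1$.
\end{enumerate}
A point with $\Phi=0$ is marked $a+d=b$ times if $u(\bd{x})=0$, and $a$ times if $u(\bd{x})=1$. A point with $\Phi=s\ne0$ is marked $a-T(s)$ times by rule 2. By (S2), it is marked $T(s)$ times by rule 3.
\qed
\end{proof}

We now lower the height of a scheme by increasing its length. Given Latin maps $G_1,\dots,G_c:A^N\to A$, divide the coordinates of $A^{cN}$ into $c$ blocks of size $N$. Let $G:A^{cN}\to A^c$ apply $G_i$ to block $i$, and say that $\bd{x}$ lies \emph{above} $G(\bd{x})$.

The map $G$ sends every line in a direction of block $i$ bijectively onto a line in direction $i$. Hence $F'=F\circ G$ is Latin. Suppose $\bd{X},\bd{Y}\in A^c$ differ only in coordinate $i$, and $\bd{y}$ lies above $\bd{Y}$. Then $\bd{y}$ has exactly $N$ neighbors above $\bd{X}$, one in each direction of block $i$. New weights $w'$ satisfy (S2) as soon as the sum over these neighbors always satisfies
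\begin{equation}\label{fiber}
\sum_{\bd{x}}w'(\bd{x},\bd{y})=w(\bd{X},\bd{Y}).
\end{equation}

\begin{lemma}\label{odd}
Let $N$ be smooth, and take a $T$-scheme of length $c$ and height $m$. Suppose $\pi_1,\dots,\pi_c$ are permutations of $A$ such that $\pi_i(\beta)-\pi_i(\alpha)$ is $N$-regular for every move $(\alpha,\beta)$ in direction $i$. Then there is a $T$-scheme of length $cN$ and height at most $\lceil m/N\rceil$. Each of its steps in block $i$ equals $\pi_i(\beta)-\pi_i(\alpha)$ for such a move.
\end{lemma}

\begin{proof}
Index the coordinates of each block by $H_N$. Define $G_i$ and a characteristic function $\sigma:A^{cN}\to H_N$ by
\[
G_i\big((x_{i,g})_g\big)=\pi_i^{-1}\Big(\sum_gx_{i,g}\Big),\qquad
\sigma(\bd{x})=\sum_{i,g}x_{i,g}\cdot g .
\]
For each integer $v\ge0$, fix a function $f_v:H_N\to\Z_{\ge0}$ with sum $v$ and maximum $\lceil v/N\rceil$. For $\bd{x}$ above $\bd{X}$ and a neighbor $\bd{y}$ above $\bd{Y}$, put
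\[
u'(\bd{x})=f_{u(\bd{X})}(\sigma(\bd{x})),\qquad
w'(\bd{x},\bd{y})=w(\bd{X},\bd{Y})\,\frac{u'(\bd{x})}{u(\bd{X})},
\]
with $w'=0$ when $u(\bd{X})=0$. Property (S1) and the bound on the height are immediate.

For \eqref{fiber} we may assume $w(\bd{X},\bd{Y})>0$. Let $\delta=\pi_i(Y_i)-\pi_i(X_i)$. The neighbors of $\bd{y}$ above $\bd{X}$ are the points $\bd{y}-\delta\bd{e}_{i,g}$ with $g\in H_N$. Their characteristic values $\sigma(\bd{y})-\delta\cdot g$ run through $H_N$ once, because $\delta$ is $N$-regular. So their values of $u'$ add up to $u(\bd{X})$. This proves \eqref{fiber}, and it also identifies the new steps.
\qed
\end{proof}

Lemma~\ref{odd} is not enough for even $N$. If a step $s$ has odd order, no relabeling makes the $2$-component change at every move $(\alpha,\alpha+s)$, since an odd cycle is not $2$-colorable. We therefore replace addition by another Latin square.

\begin{lemma}\label{square}
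For every prime $p$ there are $2p$ permutations $\rho_\alpha$ of a set of size $2p$ such that, for $\alpha\ne\beta$, all cycles of $\rho_\beta^{-1}\rho_\alpha$ have even length.
\end{lemma}

The proof is in the Appendix. Let $k$ be even, and let $j$ index a component other than the $2$-component. Two elements of $A$ are \emph{$j$-separated} if they differ in the $2$-component or in component $j$.

\begin{lemma}\label{double}
Let $k$ be even. Take a $T$-scheme of length $c$ and height $m$ with the following property: for each direction there is a $j$ such that all moves in that direction are $j$-separated pairs. Then there is a $T$-scheme of length $2c$ and height at most $\lceil m/2\rceil$ with the same property. If $k$ is a power of $2$, the new scheme exists without any assumption on the moves.
\end{lemma}

\begin{proof}
\emph{The map $G_i$.} Fix a direction $i$ and its index $j$. Write $A=A_1\times A_2$, where $A_1$ consists of the $2$-component and component $j$. Take the permutations of Lemma~\ref{square} on $A_1$, indexed by $A_1$, and extend them to $A$ by
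\[
\rho_{(\alpha_1,\alpha_2)}(x_1,x_2)=(\rho_{\alpha_1}(x_1),\,x_2+\alpha_2).
\]
Any two of these $k$ permutations disagree everywhere. So the rule
\[
G_i(x,x')=\alpha\iff\rho_\alpha(x)=x'
\]
defines a Latin map $A^2\to A$. The $A_1$-part of $G_i(x,x')$ depends only on the $A_1$-parts of $x$ and $x'$. Therefore new moves above $j$-separated moves are $j$-separated.

If $\alpha,\beta$ are $j$-separated, then all cycles of $\rho_\alpha^{-1}\rho_\beta$ are even, as they project onto even cycles in $A_1$. Choose $\chi^i_{\alpha\beta}:A\to\Z_2$ alternating along each cycle. A point $(x,x')$ with $G_i(x,x')=\beta$ has two neighbors on which $G_i=\alpha$, namely $(x,\rho_\alpha(x))$ and $(\rho_\alpha^{-1}\rho_\beta(x),x')$. The function $\chi^i_{\alpha\beta}$ takes different values on their first entries.

If $k$ is a power of $2$, use $\rho_\alpha(x)=x+\alpha$ instead. Then $\chi^i_{\alpha\beta}$ exists for all $\alpha\ne\beta$.

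\emph{The new weights.} Take integer weights $w$, fix $\bd{X}\in A^c$, and write $u(\bd{X})=2v+\varepsilon$ with $\varepsilon\in\{0,1\}$. For each direction $i$, list the neighbors $\bd{Y}$ of $\bd{X}$ in that direction, each one $w(\bd{X},\bd{Y})$ times. Split this list into two lists of length $v$ and, if $\varepsilon=1$, one spare entry. Let $\beta_i$ be the $i$-th coordinate of the spare entry.

Call a point $\bd{x}$ above $\bd{X}$ \emph{active} if $\varepsilon=1$ and
\[
\sum_{i=1}^c\chi^i_{X_i\beta_i}(x_{i,1})=0\quad\text{in }\Z_2 .
\]
Put $u'(\bd{x})=v+1$ if $\bd{x}$ is active, and $u'(\bd{x})=v$ otherwise. In the first direction of block $i$, the point $\bd{x}$ gives weight $1$ to its neighbor above each entry of the first list. In the second direction it does the same with the second list. If $\bd{x}$ is active, then in both directions it also gives weight $1$ to its neighbor above the spare entry. Weights coming from repeated entries are added. This gives (S1).

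Let $\bd{y}$ lie above $\bd{Y}$. Each occurrence of $\bd{Y}$ in the two lists contributes $1$ to the left side of \eqref{fiber}. If $\bd{Y}$ is the spare entry, the two neighbors of $\bd{y}$ above $\bd{X}$ agree outside block $i$ and have different values of $\chi^i_{X_i\beta_i}$. Exactly one of them is active, so the spare entry also contributes $1$. This proves \eqref{fiber}.
\qed
\end{proof}

The next definition records what the last two constructions require of a single direction.

\begin{definition}
Let $N$ be smooth. A set $S\subseteq A\setminus\{0\}$ is \emph{$N$-good} if there is a permutation $\pi$ of $A$ with the following properties.
\begin{enumerate}
\item For all $y\in A$ and $s\in S$, the elements $\pi(y)$ and $\pi(y+s)$ differ in the $q$-component for every odd prime $q\mid N$.
\item If $N$ is even and $k$ is not a power of $2$, there is one $j$ for which all these pairs are $j$-separated.
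\end{enumerate}
\end{definition}

An $N$-good set is $N'$-good for every $N'\mid N$. If $N$ has an odd prime factor $q$, then condition 1 implies condition 2, with $j$ the index of the $q$-component.

\begin{theorem}\label{short}
Let $r\mid c\mid d$ and let $T$ be a demand. Suppose there is a $T$-scheme of length $c$ and height at most $\lceil e/c\rceil$ in which the steps in each direction lie in some $(d/c)$-good set. Then $[a,b]_k^n$ exists.
\end{theorem}

\begin{proof}
The number $d/c$ is smooth; write it as $2^\nu N$ with $N$ odd. Apply Lemma~\ref{odd} with $N$ and the permutations belonging to the good sets. Then apply Lemma~\ref{double} $\nu$ times. The result has length $d$. Its height is at most $1$, because $\lceil e/c\rceil\le d/c$ by \eqref{basic}. Now use Proposition~\ref{reduce}.
\qed
\end{proof}

\section{$[a,b]_k^n$ for Large $ak$}\label{sec-large}

We begin with two constructions of short schemes. In both, $T$ is a demand and $c=rE$ with $E\mid D$. Put $m=\lfloor e/c\rfloor$. Since $r\mid e$, we can write
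\[
e=cm+r\varepsilon,\qquad 0\le\varepsilon<E .
\]
Fix a set $V\subseteq H_E$ of size $\varepsilon$, and a list $g_1,\dots,g_c$ containing each element of $H_E$ exactly $r$ times, with $g_c=0$. Both schemes have
\[
F(\bd{x})=x_1+\cdots+x_c,\qquad u(\bd{x})=m+\mathbf{1}_V(\psi(\bd{x}))
\]
for some $\psi:A^c\to H_E$. So their height is at most $\lceil e/c\rceil$, and (S2) reads $\sum_jw(\bd{y}-s\bd{e}_j,\bd{y})=T(s)$.

\begin{lemma}\label{shared}
Suppose $T$ is partitioned into multisets $T_1,\dots,T_c$ of size $m$ and a multiset $R$ whose members are $E$-regular. Then there is a $T$-scheme of length $c$ and height at most $\lceil e/c\rceil$ whose steps in direction $j$ lie in $T_j\cup R$.
\end{lemma}

\begin{proof}
Note that $|R|=r\varepsilon$. Let $\psi(\bd{x})=\sum_jx_j\cdot g_j$ and
\[
w(\bd{x},\bd{x}+s\bd{e}_j)=T_j(s)+\mathbf{1}_V(\psi(\bd{x}))\,R(s)/|R|,
\]
omitting the last term if $R$ is empty. Then (S1) holds. For $s\in R$, exactly $r\varepsilon=|R|$ of the values $\psi(\bd{y}-s\bd{e}_j)=\psi(\bd{y})-s\cdot g_j$ lie in $V$. This gives (S2).
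\qed
\end{proof}

In Lemma~\ref{shared}, the remainder $R$ is used by every direction. The next lemma avoids this by letting the last direction compensate for all the others.

\begin{lemma}\label{balance}
Suppose $T$ is partitioned into multisets $T_1,\dots,T_{c-1}$ of size $m+1$ and a multiset $R$. Suppose each $T_j$ has an $E$-regular member $s_j$. Then there is a $T$-scheme of length $c$ and height at most $\lceil e/c\rceil$ whose steps lie in $T_j$ for directions $j<c$, and in $R\cup\{s_1,\dots,s_{c-1}\}$ for direction $c$.
\end{lemma}

\begin{proof}
Choose $g_j'\in H_E$ with $s_j\cdot g_j'=g_j$, and let $\psi(\bd{x})=\sum_{j<c}x_j\cdot g'_j$. Say that $\bd{x}$ \emph{sends} a multiset $W$ in direction $j$ if $w(\bd{x},\bd{x}+s\bd{e}_j)=W(s)$ for all $s$. Define the weights as follows.
\begin{enumerate}
\item In a direction $j<c$, the point $\bd{x}$ sends $T_j$ if $\psi(\bd{x})\in V$. Otherwise it sends $T_j$ with one copy of $s_j$ removed.
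\item In direction $c$, it sends $R$, together with one copy of $s_j$ for each $j<c$ such that $\psi(\bd{x})-g_j\notin V$.
\end{enumerate}
Property (S1) is clear for $j<c$. For direction $c$, note that $|R|=m+r\varepsilon-(c-1)$. Since $g_c=0$, the number of $j<c$ with $\psi(\bd{x})-g_j\in V$ is $r\varepsilon-\mathbf{1}_V(\psi(\bd{x}))$. The total sent is therefore
\[
|R|+(c-1)-r\varepsilon+\mathbf{1}_V(\psi(\bd{x}))=u(\bd{x}).
\]

For (S2), only the distinguished copies of the $s_j$ need checking. A point $\bd{y}$ receives this copy of $s_j$ in direction $j$ exactly when $\psi(\bd{y})-g_j\in V$. As $\psi$ does not depend on coordinate $c$, it receives the copy in direction $c$ exactly when $\psi(\bd{y})-g_j\notin V$. So it receives the copy once.
\qed
\end{proof}

Next we construct good sets. When $k$ has an odd prime factor, put
\[
U=\{s\in A:\ s^{[q]}\ne0\text{ for every odd prime }q\mid k\}.
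\]
With $\pi$ the identity, $U$ is $N$-good for every smooth $N$. Also $|U|\ge(2/3)^\ell k\ge 2k/K$.

\begin{lemma}\label{cover}
Suppose $k$ has an odd prime factor, and let $N$ be smooth. Then $A\setminus\{0\}$ is the union of a family of at most $K$ sets, each $N$-good, with the following properties.
\begin{enumerate}
\item[(i)] Each set contains at least $k/K$ elements of $U$. If $N>1$ is a power of $2$, each contains at least $k/K$ elements of $U$ with nonzero $2$-component.
\item[(ii)] Suppose $N$ has an odd prime factor, and let $p$ be the least one. Then each set omits at most $2\ell k/p$ elements of $A$, and one of the sets consists of $p$-regular elements.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N=1$, take the single set $A\setminus\{0\}$. If $N>1$ is a power of $2$, take the sets $\{s:(s^{[2]},s^j)\ne(0,0)\}$, where $j$ runs over the components other than the $2$-component. They are good with $\pi$ the identity. Each contains the half of $U$ on which $s^{[2]}\ne0$.

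Now let $P\ne\emptyset$ be the set of odd primes dividing $N$. Choose a subset $Z\subseteq P$, a component $j$ that is not the $q$-component for any $q\in Z$, and a power of two $\lambda$ with $1\le\lambda<p_j$. There are at most $2^\ell(1+\log_2k)^2\le K$ choices. Put $\xi(s)=\lambda s^j/p_j\in\mathbb{R}/\Z$ and
\[
S=\Big\{s:\ s^{[q]}\ne0\text{ for }q\in P\setminus Z,\quad
\Big\|\frac{s^{[q]}}{q}+\xi(s)\Big\|\ge\frac1q\text{ for }q\in Z\Big\}.
\]

\emph{The set $S$ is good.} Let $\pi(y)$ be obtained from $y$ by adding $\lfloor q\xi(y)\rfloor$ to the $q$-component for each $q\in Z$. This is well defined modulo $q$. It is a permutation because component $j$ is unchanged. For $s\in S$ and $q\in Z$, the $q$-component of $\pi(y+s)-\pi(y)$ is represented by an integer at distance less than $1$ from $s^{[q]}+q\xi(s)$. The latter number has distance at least $1$ from $q\Z$, so the component is nonzero. For $q\in P\setminus Z$ the component is $s^{[q]}\ne0$.

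\emph{The sets cover $A\setminus\{0\}$.} Given $s\ne0$, take $Z=\{q\in P:s^{[q]}=0\}$ and any $j$ with $s^j\ne0$. If $\|x\|<1/3$, then either $\|2x\|=2\|x\|$ or $\|2x\|>1/3$. Starting from $\|s^j/p_j\|\ge1/p_j$ and doubling repeatedly, we find a power of two $\lambda<p_j$ with $\|\xi(s)\|\ge1/3$. Then $s\in S$.

\emph{Property (ii).} Fix $q\in P$ and all components except the $q$-component. At most two values of $s^{[q]}$ violate the condition belonging to $q$. This gives the bound, and $Z=\emptyset$ gives the required set of $p$-regular elements.

\emph{Property (i).} We choose an element of $S\cap U$ one component at a time. First choose $s^j$ with $\|\xi(s)\|\le1/3$, taking it zero if $p_j=2$ and nonzero otherwise. There are at least $p_j/3$ ways, since $2\lfloor p_j/3\rfloor\ge p_j/3$ for odd $p_j$. For $q\in Z$ with $q\ge5$, at least $q-3\ge q/3$ nonzero values of $s^{[q]}$ are allowed. For $q=3\in Z$, one of $\pm1$ is allowed, because $\|\xi(s)\|\le1/3$. The remaining $q$-components with $q$ odd need only be nonzero, and all other components are free. Hence $|S\cap U|\ge k/3^{\ell+1}\ge k/K$.
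\qed
\end{proof}

It remains to pack a demand into good sets. We call the multisets $T_j$ of Lemmas~\ref{shared} and~\ref{balance} \emph{boxes}. In every case below, one of these lemmas supplies the scheme required by Theorem~\ref{short}.

\vskip5pt
\noindent{\it Proof of Theorem~\ref{explicit}.}
If $k$ is a power of $2$, then $A\setminus\{0\}$ is $D$-good, and we take any demand. If $k$ has an odd prime factor and $e\le a|U|$, we take a demand with all members in $U$. In both cases Lemma~\ref{shared} applies with $c=r$ and $R$ empty.

Otherwise, fix a demand $T$ that contains every element of $U$ exactly $a$ times. Put $M=ak$. Then
\[
K>200,\qquad M\ge K^{20},\qquad M/K\le a|U|<e\le M .
\]
If $r\ge K^3$, let $c=r$. If $r<K^3$, list the prime factors of $D$ with multiplicity, first the odd ones in increasing order and then the $2$'s. Multiply $r$ by them one at a time, and stop at the first product $c\ge K^3$. Such a product exists since $d\ge e\ge K^{19}$. In both cases put $m=\lfloor e/c\rfloor$, so that $m\le M/K^3$.

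\vskip5pt
\noindent\emph{Case 1: $r\ge K^3$.}
Here $e=cm$. Take the family of Lemma~\ref{cover} for $N=D$. Assign each member of $T$ outside $U$ to one set of the family that contains it. Cut the members assigned to a set $S$ into boxes of size $m$, and complete the last box with members of $T$ in $S\cap U$.

In total this uses fewer than $Km\le M/K$ members in $U$. By (i), each $S$ has at least $M/K$ such members available, so the process never gets stuck. Cut the remaining members, which all lie in $U$, into boxes of size $m$. Every box lies in a good set, and Lemma~\ref{shared} applies with $R$ empty.

\vskip5pt
\noindent\emph{Case 2: $r<K^3$ and $c\le\sqrt e$.}
Now $m\ge c$. Take the family of Lemma~\ref{cover} for $N=d/c>1$, and let $E=c/r$. Call a member of $T$ a \emph{filler} if it lies in $U$ and is $E$-regular. If $E$ is odd, every member in $U$ is a filler. If $E$ is even, our ordering of the primes makes $N$ a power of $2$. In both cases, (i) shows that each set of the family contains at least $M/K$ fillers.

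Assign the members outside $U$ to sets as in Case 1. Cut those assigned to each set into portions of size $m$, the last possibly smaller. We have $e/m<c+1$ and $M/(Km)\ge K^2$. So the number of portions is at most
\[
\frac{e-M/K}{m}+K\le c+1-K^2+K\le c-1 .
\]
Complete each portion to a box of size $m+1$, using fillers from its own set. Then start further boxes, with one filler each, until there are $c-1$ boxes. Altogether this takes at most
\[
c+Km\le\sqrt M+M/K^2\le M/K
\]
fillers, so it can be done.

All unused members lie in $U$. There are enough of them to bring the further boxes to size $m+1$, since $(c-1)(m+1)\le cm\le e$. Let $R$ consist of what is left. Every box lies in a good set and contains a filler $s_j$, while $R$ and all the $s_j$ lie in $U$. Lemma~\ref{balance} applies.

\vskip5pt
\noindent\emph{Case 3: $r<K^3$ and $c>\sqrt e$.}
Let $p$ be the last prime used in forming $c$, and put $c_0=c/p<K^3$. Then
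\[
p>\sqrt e/K^3\ge K^{6.5}>3K^6 .
\]
So $p$ and $c/r$ are odd, and $p$ is the least odd prime factor of $d/c_0$.

We use Lemma~\ref{shared} in the following way. Let $c'\in\{c_0,c\}$ and $m'=\lfloor e/c'\rfloor$, and take a family of $(d/c')$-good sets with intersection $I$. It suffices to check two conditions.
\begin{enumerate}
\item[(A)] The members of $T$ outside $I$ can be cut into at most $c'$ portions, each of size at most $m'$ and contained in one set of the family.
\item[(B)] At least $e-c'm'$ members of $T$ lie in $I$ and are $(c'/r)$-regular.
\end{enumerate}
Indeed, let $R$ consist of $e-c'm'$ members as in (B). Put the portions into different boxes, and fill all $c'$ boxes with the remaining members, which lie in $I$. Then each $T_j\cup R$ lies in a set of the family.

\vskip5pt
\noindent\emph{Case 3a: $c_0=1$ or $e\ge K^2c$.}
Take $c'=c$. We have $e\ge c$; when $c_0=1$ this follows from $e>|U|\ge p-1$. Hence $m\ge e/(2c)\ge M/(2K^4p)$.

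Use the family of Lemma~\ref{cover} for $N=d/c_0$. Its sets are also $(d/c)$-good. By (ii), at most $K\cdot2\ell M/p\le K^2M/p$ members of $T$ lie outside $I$. They can be cut into at most
\[
K+\frac{K^2M}{pm}\le K+2K^6\le p\le c
\]
portions, which gives (A).

If $c_0=1$, then $c=p$, and all elements of $I$ are $p$-regular by (ii). Condition (A) shows that at least $e-cm$ members lie in $I$, so (B) holds. If $e\ge K^2c$, then at least $M/K-K^2M/p\ge M/K^2\ge c$ members lie in $I\cap U$. They are $(c/r)$-regular, and $e-cm<c$, so (B) holds again.

\vskip5pt
\noindent\emph{Case 3b: $c_0\ge2$ and $e<K^2c$.}
Take $c'=c_0$, and put $k'=k/p$. From $M\le Ke<K^6p$ we get $ak'<K^6$ and $p>K^{14}$. Thus $A=\Z_p\times A'$ with $|A'|=k'<p$, and $p$ is the only odd prime factor of $d/c_0$. Use the two sets
\[
S_1=\{s:s^{[p]}\ne0\},\qquad
S_2=\{s\ne0:s^{[p]}=0\}\cup\{s:k'\le s^{[p]}\le p-k'\}.
\]
They cover $A\setminus\{0\}$, and $S_1$ is good with $\pi$ the identity. For $S_2$, take a bijection $\chi:A'\to\{0,\dots,k'-1\}$ and let $\pi(y,y')=(y+\chi(y'),y')$. Two values of $\chi$ at distinct points differ by a nonzero integer of absolute value less than $k'$. Hence $S_2$ is good.

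At most $2ak'^2<2K^{12}$ members of $T$ lie outside $I=S_1\cap S_2$. On the other hand, $m'\ge M/(2K^4)\ge2K^{12}$. So two portions suffice, which gives (A). At least $M/K-2K^{12}\ge c_0$ members lie in $I\cap U$, which gives (B).
\qed

\vskip5pt
The main theorem now follows.

\begin{restate}[Restated]
There is an effectively computable absolute constant $C$ such that Conjecture~\ref{conj} holds whenever $ak\ge C$. In particular, for every $k\ge C$ it holds for all $a$, $b$ and $n$.
\end{restate}

\begin{proof}
Since $\ell!\le k$, we have $\ell=O(\log k/\log\log k)$, and hence $K=k^{o(1)}$. So there is a computable $k_0$ with $K^{20}\le k$ for all $k\ge k_0$. Let $C$ be the largest value of $K^{20}$ over $2\le k\le k_0$. If $ak\ge C$, then $ak\ge K^{20}$, and Theorem~\ref{explicit} applies. If $k\ge C$, then either $ak\ge C$ or $a=0$, and the latter case is Proposition~\ref{azero}.
\qed
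\end{proof}

\section{Conclusion and Remarks}\label{sec-conclusion}

We have proved the conjecture of Butler and Graham for all sufficiently large $k$, and for every $k$ once $a$ is sufficiently large. A counterexample would need $e\ge1$, and so it would satisfy
\[
a\ge1,\qquad ak<C,\qquad n-b<ak .
\]
Only finitely many triples $(k,a,n-b)$ meet these conditions. For each of them $n$ is still unbounded, so we have not reduced the conjecture to finitely many cases.

Theorem~\ref{short} and Lemmas~\ref{shared}--\ref{cover} hold without any assumption of size. The hypothesis $ak\ge K^{20}$ is used only to pack the demand into boxes, where we made no attempt to be economical. A sharper packing argument is the natural route to the remaining triples.

It would also be interesting to know which distributions with three or more multiplicities can occur when $k$ is large. For $k=2$, the counting conditions are already insufficient for three multiplicities~\cite{BBGT}.

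\section*{Appendix}

\noindent{\it Proof of Lemma~\ref{square}.}
For $p=2$, take the translations of $\Z_2\times\Z_2$.

For $p=3$, take the rows of a symmetric Latin square of order $6$ with constant diagonal. One such square on $\Z_5\cup\{\infty\}$ has $\infty$ on the diagonal, $x+y$ at $(x,y)$ for distinct $x,y\in\Z_5$, and $2x$ at $(x,\infty)$ and $(\infty,x)$. The permutation $\rho_\beta^{-1}\rho_\alpha$ exchanges $\alpha$ and $\beta$. It has no fixed point among the other four elements, so all its cycles are even.

Let $p\ge5$. In $\Z_p$ put $\gamma_0=1/2$, $\gamma_1=-1/2$, and $\mu_i=(1-\gamma_i)^{-1}$ for $i\in\Z_2$. We work on $\Z_2\times\Z_p$. Let $\tau_x$ be the transposition of $(0,x)$ and $(1,x)$, and define
\[
\eta_{(i,x)}(j,y)=\big(i+j,\ x+\mu_{i+j}(y-x)\big),\qquad
\rho_{(i,x)}=\eta_{(i,x)}\circ\tau_x .
\]
For $(i,x)\ne(i',x')$, direct substitution gives $\rho_{(i',x')}^{-1}\rho_{(i,x)}=\tau_{x'}\,g\,\tau_x$, where
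\[
g(j,y)=\big(j+i+i',\ y+\gamma_{i+j}(x'-x)\big).
\]
If $x=x'$, then $g(j,y)=(j+1,y)$ commutes with $\tau_x$. The product equals $g$, which consists of $2$-cycles.

If $x\ne x'$, rename the point $(j,y)$ as $\big(i+j,\ 2(y-x)/(x'-x)\big)$. Now $\tau_x$ exchanges $(0,0)$ and $(1,0)$, while $\tau_{x'}$ exchanges $(0,2)$ and $(1,2)$. The map $g$ adds $1$ to the second entry if the first entry is $0$, and subtracts $1$ otherwise. It changes the first entry exactly when $i\ne i'$. There are two cases.
\begin{enumerate}
\item If $i=i'$, then $\tau_{x'}g\tau_x$ has the $4$-cycle $(1,0),(0,1),(1,2),(1,1)$. The other points form the single cycle
\[
(0,0),\ (1,p-1),\dots,(1,3),\ (0,2),\dots,(0,p-1),
\]
of length $2p-4$.
\item If $i\ne i'$, then $g$ consists of the $2$-cycles $\{(0,y),(1,y+1)\}$. The points $(0,0)$, $(1,0)$, $(0,2)$, $(1,2)$ lie in the cycles with $y=0,-1,2,1$ respectively, and these are distinct because $p\ge5$. Composing with a transposition of two points in different cycles merges those cycles. So $\tau_{x'}g\tau_x$ has two $4$-cycles, and all its other cycles have length $2$.
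\end{enumerate}
In every case all cycles are even.
\qed

\end{document}
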